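# Faddeev minimizers on closed three-manifolds without compensated compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auckly and Kapitanski proved that the Faddeev energy, written in terms of flat connections, has a minimizer in every homotopy class of maps from a closed oriented three-manifold to $S^2$. We give a short proof. On flat connections the energy is the squared $L^2$ norm of an affine expression, and the Chern–Simons invariant is a quadratic form with one compact factor. Existence then follows from Rellich's theorem and the basic estimate of Hodge theory.

## 1. The theorem and earlier work

### Setting

Let $M$ be a closed, connected, oriented Riemannian three-manifold. Let $\mathrm{Sp}_1$ be the group of unit quaternions, and let $S^2$ be the unit sphere in $\operatorname{Im}\mathbb H=\mathbb R^3$. We write $\|\cdot\|$ for the $L^2$ norm, $\delta$ for the adjoint of $d$, and $\mathcal H$ for the harmonic projection. Derivatives are taken in the sense of distributions.

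Fix a smooth map $\varphi:M\to S^2$. For an $\operatorname{Im}\mathbb H$-valued one-form $a\in L^2$, put
$$
\alpha=\langle a,\varphi\rangle,\qquad D=d\varphi+[a,\varphi].
$$
The Faddeev energy and the Chern–Simons invariant are
$$
E[a]=\int_M |D|^2+\sum_{i<j}|D^i\wedge D^j|^2,\qquad
\operatorname{cs}(a)=-\frac1{12\pi^2}\int_M\operatorname{Re}(a\wedge a\wedge a).
\tag{1}
$$
Inserting positive constants in front of the two terms of $E$ would not affect the proof.

The form $a$ is *flat* if $da+a\wedge a=0$. It is *flat with trivial holonomy* exactly when
$$
a=u^{-1}du\quad\text{for some }u\in W^{1,2}(M,\mathrm{Sp}_1).
\tag{2}
$$
This restates the definition of holonomy in [1]. The appendix verifies the restatement and proves the local existence result that the definition presupposes.

Let $S\subset\mathbb R$ be closed, and let $K$ be a compact set of harmonic one-forms. Define $\mathfrak A(S,K)$ to be the set of forms (2) such that
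$$
E[a]<\infty,\qquad \delta\alpha=0,\qquad \mathcal H\alpha\in K,\qquad \operatorname{cs}(a)\in S.
$$

**Theorem.** *The integral $\operatorname{cs}(a)$ converges absolutely for every flat $a\in L^2$ of finite energy. If $\mathfrak A(S,K)$ is nonempty, then $E$ attains its minimum on it. Moreover, every minimizing sequence has a subsequence converging strongly in $L^2$ to a minimizer.*

The class $\mathfrak A_\varphi$ of Auckly and Kapitanski [2] is the case
$$
S=2m\mathbb Z:=\{2(\varphi^*\mu_{S^2}\cup\eta)[M]:\eta\in H^1(M;\mathbb Z)\},\qquad
K=\Big\{\sum_k h_k\eta_k:0\le h_k\le1\Big\}.
$$
Here $\mu_{S^2}$ generates $H^2(S^2;\mathbb Z)$, and $(\eta_k)$ is an integral basis of the harmonic one-forms. This class contains $a=0$. We therefore recover their main result [2, Theorem 3]: **for every $\varphi$, the energy has a minimum in $\mathfrak A_\varphi$.**

### Earlier proofs

The proof in [2] splits $a$ into parts parallel and perpendicular to $\varphi$, and controls the parallel part by Hodge theory. It then computes the exterior derivatives of $\varphi[a,\varphi]$ and $[a,\varphi]\wedge[a,\varphi]$, and shows that both are precompact in $W^{-1,2}$ along a minimizing sequence. The div–curl lemma is applied twice, once for the energy and once for $\operatorname{cs}$. Flatness of the limit is checked separately, and triviality of its holonomy comes from [1, Lemma 8].

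Koshkin [5] extended this approach to symmetric-space targets. Auckly and Kapitanski [3] later identified their class with a class of finite-energy maps having prescribed Pontrjagin invariants. Existence and compactness of minimizers are surveyed in [4]. When the pulled-back area form is exact, one can instead constrain Whitehead's integral $\int\theta\wedge d\theta$. This is done by Lin and Yang [7] in the Euclidean setting, and in [2, Theorem 4], whose proof again uses the div–curl lemma. That approach does not cover a general $\varphi$.

### What is new

The new contribution is the proof. All the nonlinearity that required the div–curl lemma comes from a single real two-form, and flatness expresses that two-form *linearly* in $a$. We substitute this expression into both functionals before taking any limit. This removes:

- the differential equations for the perpendicular part and for its square;
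- the $L^6$, $L^{3/2}$ and $W^{-1,2}$ estimates;
- both applications of the div–curl lemma.

Taking the limit directly in (2) also replaces the separate arguments for flatness and holonomy.

The ingredients have precedents. The use of Hodge theory is that of [2]. The first identity in our lemma is in substance [2, Lemma 3], which appears there after the existence proof and is used to discuss cohomology. The vanishing of the term cubic in the perpendicular part is observed for the Hopf map in [3, §2.1]. Pairing a strongly convergent potential with a weakly convergent two-form is the usual treatment of Whitehead's integral. No result of these papers is used in the proof below.

### Tools

Besides weak compactness in Hilbert space, we use two textbook facts [8, Chapters 4 and 5].

**(R)** The inclusion $W^{1,2}(M)\subset L^2(M)$ is compact.

**(H)** If a one-form $\alpha\in L^2$ has $d\alpha\in L^2$ and $\delta\alpha=0$, then $\alpha\in W^{1,2}$ and
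$$
\|\alpha\|_{W^{1,2}}\le C\big(\|d\alpha\|+\|\mathcal H\alpha\|\big).
$$
Indeed, $\alpha=\mathcal H\alpha+\delta G\,d\alpha$, where $G:L^2\to W^{2,2}$ is the Green operator of the Hodge Laplacian.

Sections 2 and 3 are the whole proof of the theorem.

## 2. Two identities

For $\mathbb R^3$-valued forms write $\langle b\wedge c\rangle=\sum_i b^i\wedge c^i$. Put
$$
F=\tfrac12\langle\varphi,d\varphi\wedge d\varphi\rangle,\qquad \tau=\langle d\varphi\wedge a\rangle .
$$
The smooth form $F$ is the pull-back of the area form of $S^2$, and does not depend on $a$. The forms $\alpha$, $\tau$ and $[a,\varphi]$ depend linearly on $a$, with smooth coefficients.

**Lemma.** *If $a\in L^2$ is flat, then $d\alpha\in L^1$ and, almost everywhere,*
$$
\sum_{i<j}|D^i\wedge D^j|^2=|F-2\,d\alpha|^2,\qquad
\operatorname{Re}(a\wedge a\wedge a)=-3\,\alpha\wedge(\tau-d\alpha).
$$

*Proof.* Since $\varphi$ is smooth, the product rule and flatness give
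$$
d\alpha=\tau-\langle\varphi,a\wedge a\rangle\in L^1 .
$$
The rest is algebra at a single point $x$, with no further differentiation. All the expressions in the statement are invariant under rotations of $\operatorname{Im}\mathbb H$, so we may assume $\varphi(x)=\mathbf k$. At $x$ write
$$
a=a^1\mathbf i+a^2\mathbf j+\alpha\,\mathbf k,\qquad d\varphi=p^1\mathbf i+p^2\mathbf j .
$$
Then $F=p^1\wedge p^2$, $\ \tau=p^1\wedge a^1+p^2\wedge a^2$, and
$$
a\wedge a=2\,(a^2\wedge\alpha\;\mathbf i+\alpha\wedge a^1\,\mathbf j+a^1\wedge a^2\,\mathbf k).
\tag{3}
$$
The formula for $d\alpha$ therefore reads
$$
2\,a^1\wedge a^2=\tau-d\alpha .
$$
Now $D=(p^1+2a^2)\,\mathbf i+(p^2-2a^1)\,\mathbf j$. Hence $D^3=0$ and
$$
D^1\wedge D^2=F-2\tau+4\,a^1\wedge a^2=F-2\,d\alpha .
$$
Finally, (3) gives $\operatorname{Re}(a\wedge a\wedge a)=-6\,\alpha\wedge a^1\wedge a^2=-3\,\alpha\wedge(\tau-d\alpha)$. ∎

Thus a flat $a\in L^2$ has finite energy if and only if $d\alpha\in L^2$. In that case
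$$
E[a]=\big\|d\varphi+[a,\varphi]\big\|^2+\|F-2\,d\alpha\|^2,
\tag{4}
$$
$$
\operatorname{cs}(a)=\frac1{4\pi^2}\int_M\alpha\wedge(\tau-d\alpha).
\tag{5}
$$
The integrand in (5) is a product of two $L^2$ forms. This proves the first assertion of the theorem.

## 3. Existence of a minimizer

Let $a_n=u_n^{-1}du_n$ be a minimizing sequence in $\mathfrak A(S,K)$, with associated forms $\alpha_n,\tau_n,D_n$.

**Bounds.** By (4), $[a_n,\varphi]$ and $d\alpha_n$ are bounded in $L^2$. By (H), $\alpha_n$ is bounded in $W^{1,2}$. The pointwise identity
$$
|a|^2=|\alpha|^2+\tfrac14\big|[a,\varphi]\big|^2
\tag{6}
$$
then bounds $a_n$ in $L^2$. Since $|u_n|=1$ and $|du_n|=|a_n|$, the maps $u_n$ are bounded in $W^{1,2}$.

By weak compactness and (R), after passing to a subsequence,
$$
u_n\to u,\quad \alpha_n\to\alpha\quad\text{strongly in }L^2,\qquad
a_n\rightharpoonup a,\quad d\alpha_n\rightharpoonup d\alpha\quad\text{weakly in }L^2 .
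$$
By linearity, $\alpha=\langle a,\varphi\rangle$, and $\tau_n$ and $D_n$ converge weakly to the forms $\tau$ and $D$ associated with $a$.

**The limit is admissible.** We use twice that the product of a strongly convergent and a weakly convergent sequence in $L^2$ converges in distributions.

First, $du_n=u_na_n$ gives $du=ua$, and $|u|=1$ almost everywhere. So $u\in W^{1,2}(M,\mathrm{Sp}_1)$ and $a$ satisfies (2). In particular $a$ is flat. Since $d\alpha\in L^2$, its energy is finite, and (4) and (5) apply to it.

Second,
$$
\operatorname{cs}(a_n)=\frac1{4\pi^2}\int_M\alpha_n\wedge(\tau_n-d\alpha_n)
\longrightarrow\frac1{4\pi^2}\int_M\alpha\wedge(\tau-d\alpha)=\operatorname{cs}(a).
$$
Hence $\operatorname{cs}(a)\in S$. The conditions $\delta\alpha_n=0$ and $\mathcal H\alpha_n\in K$ pass to the $L^2$ limit. Thus $a\in\mathfrak A(S,K)$.

**The limit minimizes.** The pairs $(D_n,\,F-2\,d\alpha_n)$ converge weakly in $L^2$ to $(D,\,F-2\,d\alpha)$. By (4), their squared norms are the energies. Therefore $E[a]\le\liminf E[a_n]$, and $a$ is a minimizer.

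It follows that the norms of these pairs converge to the norm of their limit, so the pairs converge strongly. In particular $[a_n,\varphi]\to[a,\varphi]$ in $L^2$. Applying (6) to $a_n-a$ gives $a_n\to a$ in $L^2$. ∎

## 4. Complement: the statement for maps

The gauge conditions on $\alpha$ do not restrict the maps being compared, even for Sobolev maps. We verify this by the gauge fixing of [2, §2]. This section is not needed for the theorem.

Define $E(\psi)$ for a map $\psi:M\to S^2$ by (1), with $d\psi$ in place of $D$. If $\psi=u\varphi u^{-1}$ and $a=u^{-1}du$, then $d\psi=uDu^{-1}$, so $E(\psi)=E[a]$. The generalized homotopy class of $\varphi$ considered in [2, §4] is
$$
\mathcal C_\varphi=\{u\varphi u^{-1}:\ u\in W^{1,2}(M,\mathrm{Sp}_1),\ E[u^{-1}du]<\infty,\ \operatorname{cs}(u^{-1}du)\in2m\mathbb Z\}.
$$
It contains every smooth map homotopic to $\varphi$. Indeed, given a smooth homotopy $\psi_t$ starting at $\varphi$, solve $\dot u_t=\frac12(\psi_t\times\dot\psi_t)u_t$ with $u_0=1$. Then $\psi_t=u_t\varphi u_t^{-1}$ and $\operatorname{cs}(u_t^{-1}du_t)=\deg u_t=0$.

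**Corollary.** *The energy attains its minimum on $\mathcal C_\varphi$.*

*Proof.* We first simplify (5). The smooth form $w=\varphi\,d\varphi$ has $dw=2F\varphi$. In the pointwise notation of the lemma, $w=p^1\mathbf j-p^2\mathbf i$. Flatness and (3) give
$$
d\langle a\wedge w\rangle=-\langle(a\wedge a)\wedge w\rangle-2\,\alpha\wedge F=2\,\alpha\wedge(\tau-F).
$$
Integrating over $M$, we obtain, for flat $a$ of finite energy,
$$
\operatorname{cs}(a)=\frac1{4\pi^2}\int_M\alpha\wedge(F-d\alpha).
\tag{7}
$$

Take $K=\{\sum_k h_k\eta_k:0\le h_k\le2\pi\}$. By the theorem, it suffices to represent each $\psi=u\varphi u^{-1}\in\mathcal C_\varphi$ by an element of $\mathfrak A(2m\mathbb Z,K)$.

Let $a=u^{-1}du$. By the Hodge decomposition, choose $f\in W^{1,2}(M)$ with $\delta(\alpha+df)=0$. Choose also a harmonic form $\eta$ with integer periods such that $\mathcal H\alpha+2\pi\eta\in K$. The function $\theta(x)=f(x)+2\pi\int_{x_0}^x\eta$ is well defined modulo $2\pi$. Hence
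$$
q=\cos\theta+\varphi\sin\theta\in W^{1,2}(M,\mathrm{Sp}_1).
$$
Since $q$ commutes with $\varphi$, the map $uq$ also represents $\psi$. Its connection $a'=q^{-1}aq+q^{-1}dq$ therefore has the same energy as $a$. We have
$$
q^{-1}dq=\varphi\,d\theta+\sin\theta\,(\cos\theta-\varphi\sin\theta)\,d\varphi ,
$$
and the last term is perpendicular to $\varphi$. So $\alpha'=\alpha+df+2\pi\eta$, which satisfies $\delta\alpha'=0$ and $\mathcal H\alpha'\in K$. Finally, (7) and integration by parts give
$$
\operatorname{cs}(a')-\operatorname{cs}(a)=\frac1{4\pi^2}\int_M(df+2\pi\eta)\wedge(F-d\alpha)=2\int_M\eta\wedge\frac F{4\pi}.
$$
This lies in $2m\mathbb Z$, because $F/4\pi$ represents $\varphi^*\mu_{S^2}$. ∎

## Appendix. The meaning of trivial holonomy

Holonomy of a flat $L^2$ connection is defined in [1, §3] in the manner of Čech cohomology. On a good cover $(U_i)$ one writes $a=u_i^{-1}du_i$, with $u_i\in W^{1,2}(U_i,\mathrm{Sp}_1)$. On overlaps $d(u_iu_j^{-1})=0$, so $u_i=g_{ij}u_j$ for constants $g_{ij}$. The holonomy of a closed chain of sets is the product of these constants along it.

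Suppose all these products equal $1$. Multiply each $u_i$ on the left by the product along any chain from $U_0$ to $U_i$. The resulting maps agree on overlaps, which gives (2).

Conversely, assume (2). The identity $d(\bar u\,du)=d\bar u\wedge du$ holds for every $u\in W^{1,2}(M,\mathbb H)$, by smooth approximation. Here $du=ua$ and $d\bar u=-a\bar u$, so $da=-a\wedge a$. Taking $u_i=u$ shows that the holonomy is trivial.

The definition presupposes that the local maps $u_i$ exist, which is [1, Lemma 3]. For completeness, here is a short proof. It uses the classical radial gauge and averages over the centre, as Iwaniec and Lutoborski [6] do for the linear Poincaré lemma.

**Proposition.** *Let $a\in L^2$ be flat near the closure of a ball $B\subset\mathbb R^3$. Then $a=u^{-1}du$ on $B$ for some $u\in W^{1,2}(B,\mathrm{Sp}_1)$.*

*Proof.* First let $b$ be any smooth $\operatorname{Im}\mathbb H$-valued one-form near $\bar B$, with curvature $R=db+b\wedge b$. Fix $y\in B$. Solving $dv=vb$ along the segments from $y$, with $v(y)=1$, defines a smooth map $v:\bar B\to\mathrm{Sp}_1$.

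The form $c=(vb-dv)v^{-1}$ vanishes in the radial direction and satisfies $dc+c\wedge c=vRv^{-1}$. The radial contraction of $c\wedge c$ is zero. So, with $z=tx+(1-t)y$, the homotopy formula of the ordinary Poincaré lemma gives
$$
c_x=\int_0^1t\,(vRv^{-1})_z(x-y,\cdot)\,dt,
\qquad\text{hence}\qquad
|dv-vb|(x)\le\operatorname{diam}(B)\int_0^1|R(z)|\,dt .
$$
For each $t$ we have $\int_B\int_B|R(z)|\,dx\,dy\le8|B|\,\|R\|_{L^1(B)}$. To see this, change variables from $x$ to $z$ if $t\ge\frac12$, and from $y$ to $z$ otherwise. Hence, for some choice of $y$,
$$
\|dv-vb\|_{L^1(B)}\le8\operatorname{diam}(B)\,\|R\|_{L^1(B)} .
$$

Apply this to the mollifications $b=a_\varepsilon$. By flatness their curvatures are $a_\varepsilon\wedge a_\varepsilon-(a\wedge a)_\varepsilon$, which tend to $0$ in $L^1(B)$. We obtain maps $v_\varepsilon$ with $dv_\varepsilon-v_\varepsilon a_\varepsilon\to0$ in $L^1(B)$.

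These maps are bounded in $W^{1,1}(B)$, which embeds compactly in $L^1(B)$. A subsequence therefore converges almost everywhere to an $\mathrm{Sp}_1$-valued map $u$. Along it $v_\varepsilon a_\varepsilon\to ua$ in $L^1(B)$, so $du=ua\in L^2$. ∎

Local solutions differ by locally constant left factors. They therefore continue to a solution on any simply connected open set, and in particular on each $U_i$.
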